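\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cZ{{\mathcal Z}}
\def\cT{{\mathcal T}}
\def\fsl{{\mathfrak{sl}}}
\def\l{\lambda}
\def\ve{\varepsilon}
\def\one{{\mathbf 1}}
\def\Gr{{\sf Gr}}
\def\QGr{{\sf QGr}}
\def\Projnc{\operatorname{Proj}_{nc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fr}{Fr}

\title[Homogenized quantum $\fsl(2,\CC)$ for all $q$]
{Lines and fat points of homogenized quantum $\fsl(2,\CC)$ for all values of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

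\begin{document}

\begin{abstract}
Let $S$ be the graded algebra on four generators that homogenizes $U_q(\fsl_2)$. For $q$ not a root of unity, Chirvasitu, Smith, and Wong related the geometry of $\Projnc(S)$ to the representations of $U_q(\fsl_2)$. We remove the hypothesis on $q$ and complete their dictionary. For every $q$ with $q^2\ne1$ we determine all lines, points, and fat points of $\Projnc(S)$, all incidences of points and fat points with lines, and the dimension of every space of homomorphisms between shifted line modules. Every fat point has a two-term resolution by line modules. At roots of unity this gives resolutions of the cyclic representations, which are not quotients of any Verma module. An additional surface of lines appears exactly when $q=\pm i$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study a non-commutative projective 3-space that has $U_q(\fsl_2)$ as an affine piece. Throughout, $q$ is any non-zero complex number with $q^2\ne1$, which is the whole range in which $U_q(\fsl_2)$ is defined. We write $m\in\{2,3,\ldots,\infty\}$ for the multiplicative order of $q^2$.

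\subsection{$\Projnc(S)$ and $U_q(\fsl_2)$}
Let $S$ be generated by degree-one elements $x,y,K,K'$ with relations
\begin{equation}\label{eq.S}
\begin{gathered}
Kx=qxK,\quad Ky=q^{-1}yK,\quad K'x=q^{-1}xK',\quad K'y=qyK',\\
KK'=K'K,\qquad xy-yx=(q^{-1}-q)(K^2-K'^2).
\end{gathered}
\end{equation}
This is the algebra of \cite{CSW}, whose generators $E$ and $F$ are $\kappa x$ and $-\kappa y$, where $\kappa=(q^{-1}-q)^{-1}$. The element $KK'$ is central, and $U:=S[(KK')^{-1}]_0$ is isomorphic to $U_q(\fsl_2)$.

Assume for a moment that $m=\infty$. It is shown in \cite{CSW} that the point modules are parametrized by a curve $\Gamma=C\cup C'\cup L$, made of two conics and a line, and two more points. The line modules correspond to the lines on the pencil of quadrics through $C\cup C'$. The same paper attaches a fat point $F(n,\pm)$ to each finite-dimensional simple $U$-module, finds the lines through it, and resolves it by line modules. It leaves open whether there are other fat points \cite[\S5.3]{CSW}, and whether the non-commutative quadrics other than $KK'=0$ are prime \cite[\S5.2]{CSW}.

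\subsection{The dictionary for arbitrary $q$}
For a line $\ell\subseteq\PP^3=\PP(S_1^*)$ put $M_\ell=S/S\ell^\perp$. The simple objects of $\QGr(S)$ are the points and fat points of $\Projnc(S)$. Such an object \emph{lies on} $\ell$ if it is a quotient of the line module $M_\ell$ in $\QGr(S)$.

\begin{theorem*}
Let $q^2\ne1$.
\begin{enumerate}
\item $M_\ell$ is a line module if and only if $\ell$ lies on a quadric of the pencil through $C\cup C'$, or $q=\pm i$ and $\ell$ meets both $L$ and $\{x=y=0\}$ (Theorem \ref{thm.lines}).
\item The simple objects of $\QGr(S)$ are the points of $\Gamma$, two objects $F(n,\pm)$ of multiplicity $n+1$ for each $n$ with $1\le n+1<m$, and, if $m<\infty$, objects of multiplicity $m$ parametrized by an explicit open subset of a threefold (Theorem \ref{thm.points}).
\item Every simple object lies on a line. Whenever a simple object $F$ of multiplicity $d$ lies on $\ell$, there is an exact sequence
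\[0\to M_{\ell'}(-d)\to M_\ell\to F\to0 .\]
For $\ell\ne L$, Table \ref{table} lists all triples $(\ell,F,\ell')$ (Theorem \ref{thm.inc}).
\item Every non-zero subobject of a line module is a shifted line module. For $\ell\ne L$ there is an explicit $r=r(\ell,\ell',d)$ such that $\Hom(M_{\ell'}(-d),M_\ell)$ is zero if $d<r$ and has dimension $1+\lfloor(d-r)/m\rfloor$ otherwise (Theorem \ref{thm.hom}).
\item The non-commutative quadrics $S/(\Omega(\l))$, $\l\in\CC^\times$, are domains (Proposition \ref{prop.domain}).
\end{enumerate}
\end{theorem*}

Parts (2) and (5) answer the two questions in \cite{CSW}.

\subsubsection{A Frobenius map}
When $m<\infty$, suitably normalized $m$-th powers of the four generators act on every graded module as commuting operators. They send each simple object to a point, and each line module to a line, in a second copy of $\PP^3$. A fat point of multiplicity $m$ lies on $\ell$ exactly when its image lies on the image of $\ell$ and the Casimir element takes the right value on it.

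\subsubsection{Heretical Verma modules}
This is the name given in \cite{CSW} to the affine pieces of line modules. At a root of unity a general simple $U$-module is cyclic, meaning that both root vectors act invertibly, so it is not a quotient of a Verma module. We show that for every $q$, every finite-dimensional simple $U$-module has a two-term resolution by heretical Verma modules (Theorem \ref{thm.BGG}). We also find the annihilators of the heretical Verma modules (Proposition \ref{prop.ann}).

\subsubsection{Earlier results}
For $m=\infty$, part (1) is due to \cite{CSW} and Chandler \cite{Ch}, and rows 1--5 of Table \ref{table} are in \cite{CSW}. Exact sequences of this kind go back to \cite{ATV2} for quantum planes, to \cite{LBS} for homogenized $\fsl_2$, and to \cite{LS,SS} for Sklyanin algebras.

The simple $U$-modules at roots of unity are classical \cite{DK}, \cite[Ch.~2]{J}, so the fat points off the planes $KK'=0$ are not new as $U$-modules. Our proof of (2) uses the standard method for weight modules over generalized Weyl algebras \cite{B,DGO}, and (5) is a standard argument from that theory. For $q$ not a root of unity, Lentner and Vocke \cite{LV} obtain the modules that are free of rank one over $\CC[k^{\pm1}]$ by induction from non-standard Borel subalgebras, and they determine their submodules and quotients. Lopes and Nilsson \cite{LN} study such modules over generalized Weyl algebras.

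At roots of unity the closest work is Smith's \cite{Sm} on non-degenerate Sklyanin algebras at points of finite order; see also \cite{WWY}. The idea that most fat points are cokernels of a pencil of maps between line modules comes from there. Those results do not cover $S$; we compare them with ours in \S\ref{sec.Skl}. To our knowledge, the additional lines at $q=\pm i$, the incidence theorem at roots of unity, and the general formula in (4) are new. Our proofs do not use the classifications in \cite{CSW} or any degeneration argument.

\subsection{The structure of the paper}
In \S\ref{sec.prelim} we fix notation. In \S\ref{sec.lines} we classify the line modules, and in \S\ref{sec.points} the simple objects. In \S\ref{sec.inc} we determine the incidences and homomorphisms. In \S\ref{sec.U} we pass to $U_q(\fsl_2)$, and \S\ref{sec.Skl} discusses the elliptic case.

\section{Preliminary notions}\label{sec.prelim}

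\subsection{The algebra $S$}
Let $R=\CC[K,K']$, and let $\tau$ be its automorphism $K\mapsto qK$, $K'\mapsto q^{-1}K'$. Then $xr=\tau^{-1}(r)x$ and $yr=\tau(r)y$ for $r\in R$. The algebra $S$ is an iterated Ore extension of $R$, hence a noetherian domain with Hilbert series $(1-t)^{-4}$. Likewise $S/(K)$ is a domain with Hilbert series $(1-t)^{-3}$, and $S/(K,K')=\CC[x,y]$. Since $K,K',x,y$ is a regular normalizing sequence, $\Ext^i_S(\CC,S)=0$ for $i<4$.

The element
\[\Omega:=qK^2+q^{-1}K'^2-yx=q^{-1}K^2+qK'^2-xy\]
is central. For $\l\in\CC^\times$ put
\[\omega(\l):=q\l+q^{-1}\l^{-1},\qquad \Omega(\l):=\Omega-\omega(\l)KK'.\]
Thus $\omega(\l)=\omega(\l')$ if and only if $\l'\in\{\l,q^{-2}\l^{-1}\}$. Modulo $\Omega(\l)$,
\begin{equation}\label{eq.h}
yx\equiv h_\l:=(qK-q^{-1}\l^{-1}K')(K-\l K'),\qquad xy\equiv\tau^{-1}(h_\l).
\end{equation}
The involution $\iota:(x,y,K,K')\mapsto(y,x,-K',-K)$ of $S$ fixes $\Omega$ and $KK'$. We use it to interchange the planes $K=0$ and $K'=0$.

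\subsection{Points, lines, and quadrics in $\PP^3$}
We use coordinates $(x,y,K,K')$. The conics $C,C'$ and the line $L$ consist, respectively, of the points
\[p(a)=(a^2,1,a,0),\qquad p'(a)=(a^2,1,0,-a),\qquad p''(a)=(a,-1,0,0),\qquad a\in\PP^1.\]
The three parametrizations agree at $a=0$ and at $a=\infty$. Put $\Gamma=C\cup C'\cup L$ and $o_\pm=(0,0,\pm1,1)$. The pencil through $C\cup C'$ consists of $\{KK'=0\}$ and the quadrics
\[Q(\l):\quad xy=(K-\l K')(K-\l^{-1}K'),\qquad\l\in\CC^\times.\]
We need three types of lines.
\begin{itemize}
\item[I.] For $\l\in\CC^\times$ and $s\in\PP^1$, the line
\[\ell(\l,s):\quad x=s(K-\l^{-1}K'),\quad sy=K-\l K'.\]
For $s=\infty$ this means $y=K-\l^{-1}K'=0$. For fixed $\l$ these lines form a ruling of $Q(\l)$. The line $\ell(\l,s)$ meets $\Gamma$ in $p(s)$ and $p'(s/\l)$.
\item[II.] The lines in $\{KK'=0\}$. Those in $\{K=0\}$ are indexed by unordered pairs $a,b\in\PP^1$:
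\[[a,b]:\quad K=u_{a,b}=0,\qquad u_{a,b}:=x+aby+(a+b)K'.\]
The form $u_{a,b}$ is homogenized in $a$ and $b$ when they are infinite. Then $[0,\infty]=L$, and any other $[a,b]$ meets $\Gamma$ in $p'(a)$, $p'(b)$, and $p''(ab)$.
\item[III.] Only when $q=\pm i$, and for $\mu,s\in\CC^\times$, the line
\[\nu(\mu,s):\quad x+sy=K-\mu K'=0.\]
It meets $\Gamma$ only in $p''(s)$.
\end{itemize}
Types I and II are the lines on the quadrics of the pencil. When $q=\pm i$, type III consists of the remaining lines that meet both $L$ and $\{x=y=0\}$.

\subsection{The category $\QGr$}
The category $\QGr(S)$ is the quotient of the category $\Gr(S)$ of graded left modules by the modules that are sums of finite-dimensional submodules. For finitely generated $M$ one has \cite[\S2]{AZ}
\begin{equation}\label{eq.hom}
\Hom_{\QGr}(M,N)=\varinjlim\Hom_{\Gr}(M_{\ge n},N).
\end{equation}
An unadorned $\Hom$ is taken in $\QGr(S)$. A finitely generated module with bounded Hilbert function has finite length in $\QGr(S)$. If $\dim M_j=d$ for $j\gg0$, we call $d$ the \emph{multiplicity} of $M$.

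Put $B=S[K'^{-1}]_0$ and $M^\circ=M[K'^{-1}]_0$. The ring $S[K'^{-1}]$ has a unit of degree one, so its graded modules are equivalent to $B$-modules. We write $\widetilde V=S[K'^{-1}]\otimes_BV$ for a $B$-module $V$.

\begin{lemma}\label{lem.chart}
The rule $F\mapsto F^\circ$ is a bijection from the simple objects of $\QGr(S)$ not killed by $K'$ to the finite-dimensional simple $B$-modules. The multiplicity of such an $F$ is $\dim F^\circ$, and $\Hom(M,F)=\Hom_B(M^\circ,F^\circ)$ for finitely generated $M$. The simple objects killed by both $K$ and $K'$ are the points of $L$.
\end{lemma}

\begin{proof}
Represent $F$ by a finitely generated module $N$ having no non-zero finite-dimensional submodule. Every non-zero graded submodule of $N$ has finite codimension. As $K'$ is normal, its kernel and image on $N$ are submodules. If $K'N\ne0$, it follows that $K'$ is injective on $N$ and bijective in large degrees. So $N^\circ$ is finite-dimensional and simple, and $F\cong\widetilde{N^\circ}$.

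Conversely, let $V$ be finite-dimensional and simple. A non-zero graded submodule of $\widetilde V$ contains $\widetilde V_j$ for $j\gg0$, so $\widetilde V$ is simple in $\QGr(S)$. The formula for $\Hom$ follows from \eqref{eq.hom}. The last assertion holds because $S/(K,K')=\CC[x,y]$.
\end{proof}

Together with $\iota$, the lemma shows that every simple object has a multiplicity and has endomorphism ring $\CC$. Those of multiplicity one are the point modules $M_p=S/Sp^\perp$, which we identify with the points $p$.

\section{Line modules for $S$}\label{sec.lines}

A \emph{line module} is a cyclic graded module with Hilbert series $(1-t)^{-2}$. We write $\one$ for the generator of $M_\ell$.

\begin{theorem}\label{thm.lines}
The line modules are the $M_\ell$ with $\ell$ of type I, II, or III. For $\ell\ne L$, each is free on $\one$ over a subalgebra generated by $K,K'$, or by one of $x,y$ and one of $K,K'$.
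\end{theorem}

\begin{proof}
A line module is a quotient of some $M_\ell$ with $\dim(M_\ell)_2\ge3$. We show that this inequality forces $\ell$ to be of one of the three types, and that $M_\ell$ then has the stated structure.

{\bf Case 1.} Suppose $\ell\cap L=\varnothing$. Then $x\one=u\one$ and $y\one=v\one$ for some $u=aK+bK'$ and $v=cK+dK'$, so $M_\ell=R\one$. We have $(xy-yx)\one=(\tau^{-1}(v)u-\tau(u)v)\one$, and
\[\tau^{-1}(v)u-\tau(u)v=(q^{-1}-q)(acK^2-bdK'^2).\]
Hence $\dim(M_\ell)_2\ge3$ forces $ac=bd=1$, that is, $\ell=\ell(\l,s)$ with $s=a$ and $\l=-a/b$. Conversely, for such $\ell$ the formulas
\begin{equation}\label{eq.model}
x\cdot r=s\,\tau^{-1}(r)(K-\l^{-1}K'),\qquad y\cdot r=s^{-1}\tau(r)(K-\l K')
\end{equation}
make $R$ an $S$-module, so $M_\ell\cong R$.

Before treating the other cases, suppose $\ell\neq L$ meets $L$. Then $\ell^\perp$ contains a non-zero element of $R_1$, so $R\one$ equals $\CC[K']\one$ or $\CC[K]\one$. It also contains an element that involves $x$ or $y$, say $x$. Since $xy^j\in y^jx+Ry^{j-1}$, the space $\CC[y]R\one$ is a submodule. So $M_\ell$ is spanned by the $y^jK'^l\one$ or by the $y^jK^l\one$. It therefore suffices to show that $\dim(M_\ell)_j\ge j+1$ for all $j$.

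{\bf Case 2.} Suppose $\ell\subseteq\{KK'=0\}$, say $\ell\subseteq\{K=0\}$. Then $M_\ell$ is the quotient of the domain $S/(K)$ by the left ideal generated by a linear form. Its Hilbert series is $(1-t)^{-2}$.

{\bf Case 3.} Otherwise $\ell^\perp$ is spanned by $K-\mu K'$ and $u=\alpha x+\beta y+\gamma K'$, where $\mu\in\CC^\times$ and $(\alpha,\beta)\ne(0,0)$. The module $N_\mu=S/S(K-\mu K')$ has basis $y^ix^jK'^l$, and in it
\[Ku=\mu(q\alpha x+q^{-1}\beta y+\gamma K')K',\qquad K'u=(q^{-1}\alpha x+q\beta y+\gamma K')K'.\]
The elements $xu$ and $yu$ are independent modulo $(K,K')$, and $\dim(N_\mu)_2=6$. So $\dim(M_\ell)_2\ge3$ if and only if $Ku$ is a multiple of $K'u$. This says that $(\alpha,\beta,\gamma)$ is an eigenvector of ${\rm diag}(q^2,q^{-2},1)$. Equivalently, $\gamma=0$ and either $\alpha\beta=0$ or $q^2=-1$. These are the lines $\ell(\mu,0)$, $\ell(\mu^{-1},\infty)$, and $\nu(\mu,s)$.

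For such a line, $Su\subseteq N_\mu$ is a quotient of some $N_{\mu'}(-1)$. The Hilbert series of $M_\ell=N_\mu/Su$ is therefore at least $(1-t)(1-t)^{-3}$.
\end{proof}

From now on $\ell$ and $\ell'$ denote lines of type I, II, or III.

\begin{proposition}\label{prop.basic}
$\phantom{x}$
\begin{enumerate}
\item Every proper graded quotient of $M_\ell$ has bounded Hilbert function.
\item A non-zero map $M_{\ell'}(-d)\to M_\ell$ is injective, and its cokernel has multiplicity $d$.
\item The maps $M_{\ell'}(-d)\to M_\ell$ are the same in $\Gr(S)$ and in $\QGr(S)$.
\item $\Omega(\l)$ kills $M_{\ell(\l,s)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $M_\ell$ is free of rank one over a domain with Hilbert series $(1-t)^{-2}$; for $\ell=L$ take $\CC[x,y]$. A non-zero element of degree $d$ thus generates a submodule with Hilbert series at least $t^d(1-t)^{-2}$. This gives (1) and (2).

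The kernel of the presentation map $S(-1)^2\to S$ of $M_\ell$ has Hilbert series $t^2(1-t)^{-4}$. As $S$ is a domain, this kernel is $S(-2)$. So $M_\ell$ has projective dimension at most two, and $\Ext^i_S(\CC,M_\ell)=0$ for $i\le1$. Now (3) follows from \eqref{eq.hom}.

For (4), if $s\ne\infty$ then $yx\one=(qK-q^{-1}\l^{-1}K')sy\one=h_\l\one$. If $s=\infty$, both $xy$ and $\tau^{-1}(h_\l)$ kill $\one$. In either case $\Omega(\l)\one=0$.
\end{proof}

\section{Points and fat points in $\Projnc(S)$}\label{sec.points}

\subsection{The Frobenius map}
In this subsection $m<\infty$. Put $\ve=q^m=\pm1$ and $\delta=q^{m(m-1)/2}$. If $m$ is even then $\ve=-1$, so in all cases $\delta^2=(-1)^{m-1}$. Let $\theta$ be the automorphism $(x,y,K,K')\mapsto(x,y,\ve K,\ve K')$ of $S$, and let $M^\theta$ be the twist of $M$ by $\theta$. Then $M_\ell^\theta=M_{\theta\ell}$, where
\[\theta\ell(\l,s)=\ell(\l,\ve s),\qquad\theta[a,b]=[\ve a,\ve b],\qquad\theta\nu(\mu,s)=\nu(\mu,s).\]
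On a graded module $M$ define operators of degree $m$ by letting them act on $M_j$ as
\[X=\delta x^m,\qquad Y=\delta^{-1}y^m,\qquad Z=\ve^jK^m,\qquad Z'=\ve^jK'^m.\]
Let $\cT$ be the four-dimensional space with basis $X,Y,Z,Z'$.

\begin{lemma}\label{lem.T}
These operators commute, and each $T\in\cT$ is a natural morphism $M^\theta(-m)\to M$. A finitely generated graded $S$-module is finitely generated over $\CC[X,Y,Z,Z']$.
\end{lemma}

\begin{proof}
Extend $\tau$ to $R[\Omega]$ by fixing $\Omega$, and put $h=yx$. Then $xy=\tau^{-1}(h)$ and $\tau^m(h)=h$. So $x^my=\tau^{-m}(h)x^{m-1}=yx^m$, and similarly $y^mx=xy^m$. With \eqref{eq.S} this shows that each of the four operators commutes with $x,y$ and $\ve$-commutes with $K,K'$. Clearly $ZZ'=Z'Z$. This proves the first sentence. The second follows from the graded Nakayama lemma, because $S/(x^m,y^m,K^m,K'^m)$ is finite-dimensional.
\end{proof}

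If $F$ is simple, then $\dim\Hom(F^\theta(-m),F)\le1$, and $\cT$ does not kill $F$. So there is a unique point $\Fr(F)\in\PP(\cT^*)$ such that
\[T\text{ kills }F\iff T\text{ vanishes at }\Fr(F).\]
We identify $\PP(\cT^*)$ with $\PP^3$ using the coordinates $(X,Y,Z,Z')$. The involution $\iota$ sends these to $\delta^2(Y,X,-Z',-Z)$, so $\Fr$ commutes with $\iota$.

\subsection{Finite-dimensional simple $B$-modules}
Now $m$ is arbitrary again. The algebra $B$ is generated by $\xi=K'^{-1}x$, $\eta=K'^{-1}y$, $k=K'^{-1}K$, and $w=K'^{-2}\Omega$. The elements $k$ and $w$ commute, and with $H(k,w):=q^2k^2-qw+1$ we have
\begin{equation}\label{eq.B}
\begin{gathered}
k\xi=q^2\xi k,\quad w\xi=q^2\xi w,\quad k\eta=q^{-2}\eta k,\quad w\eta=q^{-2}\eta w,\\
\eta\xi=H(k,w),\qquad\xi\eta=H(q^{-2}k,q^{-2}w).
\end{gathered}
\end{equation}
These are defining relations, since they reduce every word to a combination of the basis elements $k^i\eta^j\xi^l$.

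Suppose $m<\infty$. Then $\xi^m=\delta^{-1}K'^{-m}x^m$ and $\eta^m=\delta K'^{-m}y^m$. So on $M^\circ$
\begin{equation}\label{eq.chart}
Z'^{-1}X=\delta^2\xi^m,\qquad Z'^{-1}Y=\delta^2\eta^m,\qquad Z'^{-1}Z=k^m.
\end{equation}
These elements are central in $B$ by Lemma \ref{lem.T}, and \eqref{eq.B} gives
\begin{equation}\label{eq.norm}
\eta^m\xi^m=\prod_{j=0}^{m-1}H(q^{2j}k,q^{2j}w).
\end{equation}

A \emph{weight} is a joint eigenvalue $\chi\in\CC^2$ of $(k,w)$. Its \emph{orbit} is $q^{2\ZZ}\chi$, and $\chi$ is a \emph{break} if $H(\chi)=0$. A non-zero orbit has $m$ elements. It lies on a line through the origin, so it contains at most two breaks.

\begin{proposition}\label{prop.B}
The finite-dimensional simple $B$-modules are the following.
\begin{enumerate}
\item The one-dimensional modules with $k=w=0$ and $\xi\eta=1$.
\item For $1\le n+1<m$, modules $L(n,\pm)$ with basis $v,\eta v,\ldots,\eta^nv$, where $\xi v=\eta^{n+1}v=0$ and $v$ has weight $(\l,\l\omega(\l))$ with $\l=\pm q^n$.
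\item If $m<\infty$, modules of dimension $m$. There is exactly one for each triple $(O,\alpha,\beta)$ in which $O$ is a non-zero orbit and $\alpha\beta=\prod_{\chi\in O}H(\chi)$, except when $\alpha=\beta=0$ and $O$ has two breaks. Its set of weights is $O$, and $\xi^m,\eta^m$ act as $\alpha,\beta$.
\end{enumerate}
For $m<\infty$, each excepted triple belongs to exactly two simple modules. The pairs that arise are $L(n,\pm)$ and $L(m-2-n,\pm\ve)$.
\end{proposition}

\begin{proof}
Let $V$ be finite-dimensional and simple. The operators $\xi$ and $\eta$ multiply weights by $q^2$ and $q^{-2}$. So $V$ is spanned by weight vectors whose weights lie in one orbit $O$. If $O=\{0\}$ we get (1). Assume $O\ne\{0\}$. If $m<\infty$, then $\xi^m$ and $\eta^m$ act as scalars $\alpha$ and $\beta$, whose product is given by \eqref{eq.norm}.

Suppose $m<\infty$ and $\alpha\ne0$. Then $\eta=H(k,w)\xi^{-1}$, so $V$ has basis $v,\xi v,\ldots,\xi^{m-1}v$ for any weight vector $v$. Thus $V$ is determined by $O$ and $\alpha$. Conversely this recipe defines a module for any $O$ and $\alpha\neq0$. It is simple because its weights are distinct and $\xi$ permutes the weight spaces cyclically. The case $\beta\ne0$ is the same, with $\xi=\eta^{-1}H(k,w)$.

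In the remaining cases $\xi$ and $\eta$ are nilpotent. Take a weight vector $v$ killed by $\xi$. Its weight $\chi$ is a break, and $\xi\eta^iv=H(q^{-2i}\chi)\eta^{i-1}v$. So $V$ has basis $v,\ldots,\eta^{d-1}v$ with $\eta^dv=0$, and simplicity forces $d$ to be the least positive integer for which $q^{-2d}\chi$ is a break. Conversely, whenever such a $d$ exists these formulas define a simple module, and it determines $\chi$.

If $O$ has only one break, then $d=m<\infty$. If it has two, then $d<m$. In that case write $\chi=(\l,w_0)$. The polynomial $H(z\chi)=q^2\l^2z^2-qw_0z+1$ has roots $1$ and $q^{-2d}$, which means that $\l=\pm q^{d-1}$ and $w_0=\l\omega(\l)$. This is (2), with $n=d-1$. When $m<\infty$, the other break has first coordinate $\pm q^{-n-2}=\pm\ve q^{m-2-n}$, which gives the last assertion.
\end{proof}

\subsection{The simple objects}
Let $F(n,\pm)$ be the simple object with $F(n,\pm)^\circ=L(n,\pm)$, for $1\le n+1<m$. We call these objects \emph{small}; note that $F(0,\pm)=o_\pm$. When $m<\infty$, we call a simple object \emph{regular} if it has multiplicity $m$.

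If $F$ is small or regular, let $\omega(F)\in\PP^1$ be the ratio in which $\Omega$ and $KK'$ act on it. If $K'$ does not kill $F$, this is the value of $w/k$ on any weight of $F^\circ$. For $m<\infty$ define
\[\cZ:=\bigcup_{\l\in\CC^\times}Q(\l^m)\times\{\omega(\l)\}\ \cup\ \{ZZ'=0\}\times\{\infty\}\ \subseteq\ \PP^3\times\PP^1 .\]
The $m-1$ points $\big((0,0,\l^m,1),\omega(\l)\big)$ with $\l=\pm q^n$, $0\le n\le m-2$, will be called \emph{exceptional}.

\begin{theorem}\label{thm.points}
Every simple object of $\QGr(S)$ is a point of $\Gamma$, or small, or regular. In particular, if $q$ is not a root of unity, the $F(n,\pm)$ with $n\ge1$ are the only fat points. If $m<\infty$, then:
\begin{enumerate}
\item $\Fr$ maps the points of $\Gamma$ into $\Gamma$;
\item $F\mapsto(\Fr(F),\omega(F))$ is a bijection from the regular objects to the non-exceptional points $(P,\omega)\in\cZ$ with $P\notin\Gamma$;
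\item the same rule maps the small objects two-to-one onto the exceptional points.
\end{enumerate}
\end{theorem}

\begin{proof}
The objects killed by $K$ and $K'$ are the points of $L$, and $\Fr$ sends them to $L$. By Lemma \ref{lem.chart} and the symmetry $\iota$, it remains to read off the result from Proposition \ref{prop.B}. The modules in part (1) of that proposition are the points of $C'-L$. This proves the first assertion, since $k$ is invertible on $L(n,\pm)$ and so $\iota$ produces no new small objects.

Let $m<\infty$. By \eqref{eq.chart}, $\Fr(F)=(\delta^2\alpha,\delta^2\beta,k^m,1)$. For the orbit $\{0\}$ this point lies on $C'$.

An orbit with $k\ne0$ is determined by the values of $k^m$ and $w/k=\omega(\l)$. On it $H=(q^2k-\l^{-1})(k-\l)$, so
\[\textstyle\prod_{\chi\in O}H(\chi)=(k^m-\l^m)(k^m-\l^{-m}).\]
An orbit with $k=0\ne w$ is determined by $w^m$, and $\prod_{\chi\in O}H(\chi)=1-\ve w^m$.

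Hence the triples $(O,\alpha,\beta)$ with $O\ne\{0\}$ and $\alpha\beta=\prod_{\chi\in O}H(\chi)$ correspond bijectively to the points $(P,\omega)\in\cZ$ with $Z'(P)\ne0$ and $P\notin C'$. The excepted triples correspond to the exceptional points.
\end{proof}

\section{Incidence relations and homomorphisms}\label{sec.inc}

Statements about lines in $\{K'=0\}$ follow from those about the lines $[a,b]$ by applying $\iota$. We do not list them separately.

\subsection{The Frobenius image of a line}

\begin{proposition}\label{prop.Frline}
Let $m<\infty$. An element $T\in\cT$ kills $M_\ell$ if and only if it vanishes on the line $\Fr(\ell)$, where
\begin{gathered*}
\end{gathered*}
\[\Fr\ell(\l,s)=\ell(\l^m,s^m),\qquad\Fr[a,b]=[a^m,b^m],\]
\[\Fr\nu(\mu,s)=\{Z-\mu^2Z'=X+s^2Y+2s(Z-Z')=0\}.\]
\end{proposition}

\begin{proof}
The Hilbert function of $M_\ell$ is unbounded, so by Lemma \ref{lem.T} three independent elements of $\cT$ cannot kill it. It suffices to check that the two equations of $\Fr(\ell)$ kill $\one$.

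{\bf Type I.} For $s=0,\infty$ this is immediate. Otherwise use \eqref{eq.model} and the identity
\[\prod_{j=0}^{m-1}\tau^{\pm j}(K-cK')=\delta^{\pm1}(K^m-c^mK'^m).\]
They give $X\one=s^m(Z-\l^{-m}Z')\one$ and $s^mY\one=(Z-\l^mZ')\one$.

{\bf Type II.} Clearly $Z$ kills $M=M_{[a,b]}$. The spaces $(M_{[a,b]})_m$ form a vector bundle on $\PP^1\times\PP^1$, so it is enough to check the other equation for $a,b\in\CC^\times$. Then $M$ is free over the subalgebra generated by $x$ and $K'$. So $M$ embeds in $M[K'^{-1}]$, and $M^\circ$ is free over $\CC[\xi]$.

On $M^\circ$ we have $k=0$ and $\xi\eta=1-q^{-1}w$. Multiplying $(\xi+ab\eta+a+b)\one=0$ by $\xi$ gives $ab\,w\one=q(\xi+a)(\xi+b)\one$. Since $w\xi=q^2\xi w$, iterating gives
\[(ab)^m\ve w^m\one=\prod_{j=0}^{m-1}(q^{2j}\xi+a)(q^{2j}\xi+b)\one=(a^m+\delta^2\xi^m)(b^m+\delta^2\xi^m)\one .\]
By \eqref{eq.norm}, $\ve w^m=1-\xi^m\eta^m$ on $M^\circ$. Substituting and cancelling $\delta^2\xi^m$, we obtain
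\[(\delta^2\xi^m+a^mb^m\delta^2\eta^m+a^m+b^m)\one=0.\]
By \eqref{eq.chart} this is the required equation.

{\bf Type III.} Here $X=qx^2$, $Y=-qy^2$, and $x^2\one=-sxy\one=s^2y^2\one+2qs(K^2-K'^2)\one$. Multiplying by $q$ gives the second equation, and the first is clear.
\end{proof}

For $\ell=\nu(\mu,s)$ we also have
\begin{equation}\label{eq.III}
\Omega\one=\big(q(K^2-K'^2)+sy^2\big)\one=q(Z-Z'+sY)\one,\qquad KK'\one=\mu Z'\one .
\end{equation}
Define $\omega_\ell:\Fr(\ell)\to\PP^1$ to be the constant $\omega(\l)$ for $\ell=\ell(\l,s)$, the constant $\infty$ for type II, and $q(Z-Z'+sY)/\mu Z'$ for $\ell=\nu(\mu,s)$. Let $\Sigma(\ell)\subseteq\PP^3\times\PP^1$ be its graph.

By Propositions \ref{prop.basic}(4) and \ref{prop.Frline}, and by \eqref{eq.III}, every small or regular $F$ that lies on $\ell$ satisfies
\begin{equation}\label{eq.nec}
(\Fr(F),\omega(F))\in\Sigma(\ell).
\end{equation}
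The function $\omega_\ell$ is not constant in type III, so those lines lie on no quadric $\Omega(\l)=0$.

\subsection{Incidence relations between lines and simple objects}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\ell$ & $F$ & $d$ & $\ell'$\\
\hline
1 & $\ell(\l,s)$ & $p(s)$ & $1$ & $\ell(\l,qs)$\\
2 & $\ell(\l,s)$ & $p'(s/\l)$ & $1$ & $\ell(\l,q^{-1}s)$\\
3 & $\ell(\pm q^n,s)$, \ $1\le n+1<m$ & $F(n,\pm)$ & $n+1$ & $\ell(\pm q^{-n-2},q^{-n-1}s)$\\
\hline
4 & $[a,b]$ & $p'(a)$ & $1$ & $[q^{-1}a,qb]$\\
5 & $[a,b]$ & $p''(ab)$ & $1$ & $[qa,qb]$\\
\hline
6 & $\nu(\mu,s)$ & $p''(s)$ & $1$ & $\nu(\mu,-s)$\\
7 & $\nu(\pm1,s)$ & $o_\pm$ & $1$ & $\nu(\mp1,s)$\\
\hline
8 & any, if $m<\infty$ & regular, satisfying \eqref{eq.nec} & $m$ & $\theta\ell$\\
\hline
\end{tabular}
\medskip
\caption{The simple objects on a line $\ell\ne L$. Row 4 applies to either ordering of $a,b$.}
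\label{table}
\end{table}

\begin{theorem}\label{thm.inc}
Let $\ell\ne L$. The simple objects that lie on $\ell$ are exactly those in Table \ref{table}. For each of them $\dim\Hom(M_\ell,F)=1$, and there is an exact sequence in $\QGr(S)$
\[0\to M_{\ell'}(-d)\to M_\ell\to F\to0.\]
If $m<\infty$, infinitely many regular objects lie on $\ell$.
\end{theorem}

\begin{proof}
{\bf Points.} If $K'(p)\ne0$, Lemma \ref{lem.chart} shows that $\Hom(M_\ell,M_p)$ has dimension $1$ if $p\in\ell$ and $0$ otherwise. By symmetry the same holds if $K(p)\ne0$. It also holds for $p\in L$, because a map to $M_p$ then factors through $M_\ell/(K,K')M_\ell$, the homogeneous coordinate ring of $\ell\cap L$. So the points of $\Gamma$ on $\ell$ are those in rows 1, 2, 4, 5, and 6.

For these rows and row 7 we exhibit a linear form $g$ such that $\ell\cap\{g=0\}$ is the given point and $\ell'^\perp$ kills $g\one$. Proposition \ref{prop.basic}(2) then gives the sequence.

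In rows 1, 5, and 6 take $g=K'$, and in row 2 take $g=K$. In row 7 take $g=y$, and note that $(xy-yx)\one=0$ there. In each case the claim is immediate from \eqref{eq.S}. In row 4 take $g=u_{a,c}$ with $c\ne b$. In $S/(K)$,
\begin{align*}
u_{q^{-1}a,qb}\,u_{a,c}={}&x^2+a^2bc\,y^2-a(b+c)\Omega+\big((q+q^{-1})a+q(b+c)\big)K'x\\
&+\big(q^{-1}a^2(b+c)+(q+q^{-1})abc\big)K'y\\
&+\big(q^{-1}a^2+(q+q^{-1})a(b+c)+qbc\big)K'^2.
\end{align*}
This is symmetric in $b$ and $c$, so it equals $u_{q^{-1}a,qc}\,u_{a,b}$ and kills $\one$. After homogenization the identity holds for all $a,b,c\in\PP^1$.

{\bf Small objects.} None lies on a line of type II, because $KK'$ acts invertibly on them. If $\ell$ has type III, then $m=2$ and the small objects are the points $o_\pm$, which gives row 7. So let $\ell=\ell(\l,s)$.

A non-zero map $M_\ell\to F(n,\pm)$ sends $\one$ to a non-zero $v'\in L(n,\pm)$. It forces $\omega(\l)=\omega(\pm q^n)$, so $\l$ is $\pm q^n$ or $\pm q^{-n-2}$. The eigenvalues $\pm q^{n-2i}$, $0\le i\le n$, of $k$ on $L(n,\pm)$ are distinct. Neither $\pm q^{-n-2}$ nor $\pm q^{n+2}$ is among them, since $n+1<m$.

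If $s\ne\infty$, then $s\eta v'=(k-\l)v'$. So the first basis vector $\eta^iv$ that occurs in $v'$ has eigenvalue $\l$. If $s=\infty$, then $v'$ itself has eigenvalue $\l^{-1}$. In both cases $\l=\pm q^n$. Moreover $v'$ is determined by one of its coordinates, so $\dim\Hom(M_\ell,F(n,\pm))\le1$.

Now let $\l=\pm q^n$, and put
\[g=y^{n+1}\ \text{ if }s=0,\qquad g=x^{n+1}\ \text{ if }s=\infty,\qquad g=\prod_{i=0}^n(K-q^{-2i}\l K')\ \text{ otherwise}.\]
Then $g\one\ne0$, and we claim that $\ell'^\perp$ kills it, with $\ell'$ as in row 3.

For $s=0$, the vector $y^j\one$ is killed by $K-q^{-2j}\l K'$, and $q^{-2n}\l=\l^{-1}$. So $K-q^{-2}\l^{-1}K'$ kills $g\one$, and $xg\one=\tau^{-1}(h_\l)y^n\one=0$ by \eqref{eq.h}. For $s=\infty$, similarly, $K-q^2\l K'$ kills $g\one$ and $yg\one=h_\l x^n\one=0$. For other $s$ the claim follows from \eqref{eq.model} and the identities
\begin{align*}
\tau^{-1}(g)(K-\l^{-1}K')&=q^{-n-1}(K-q^2\l K')g,\\
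\tau(g)(K-\l K')&=q^{n+1}(K-q^{-2}\l^{-1}K')g.
\end{align*}

The cokernel $G$ of the resulting map $M_{\ell'}(-n-1)\to M_\ell$ has multiplicity $n+1$. In all three cases $G^\circ$ has dimension $n+1$, and $k$ acts on it with eigenvalues $q^{-2i}\l$, $0\le i\le n$. As $q^2\l$ is not among these, $\xi$ kills the $\l$-eigenvector. By Proposition \ref{prop.B}, the submodule generated by that vector has $L(n,\pm)$ as a quotient. Comparing dimensions gives $G^\circ\cong L(n,\pm)$, and comparing multiplicities gives $G\cong F(n,\pm)$.

{\bf Regular objects.} Condition \eqref{eq.nec} is necessary. Conversely, let $P\in\Fr(\ell)-\Gamma$ be such that $(P,\omega_\ell(P))$ is not exceptional. This excludes only finitely many $P$, because $\Fr(\ell)\ne L$.

Choose $T\in\cT$ that vanishes at $P$ but not on $\Fr(\ell)$. By Propositions \ref{prop.Frline} and \ref{prop.basic}(2), the map $T:M_{\theta\ell}(-m)\to M_\ell$ is injective, and its cokernel $G$ has multiplicity $m$. Every element of $\cT$ that vanishes at $P$ kills $G$. So a simple quotient $F$ of $G$ has $\Fr(F)=P$, and $\omega(F)=\omega_\ell(P)$ by \eqref{eq.nec}.

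By Theorem \ref{thm.points}, $F$ is the unique regular object with these invariants. Its multiplicity is $m$, so $G=F$. Finally, every map $M_\ell\to F$ kills $TM_\ell$, so $\Hom(M_\ell,F)=\Hom(F,F)=\CC$.
\end{proof}

The module $M_L$ is $\CC[x,y]$. Its simple quotients are the points of $L$, and each kernel is $M_L(-1)$.

\begin{corollary}\label{cor.every}
Every simple object lies on a line. A regular $F$ with $\omega(F)\notin\{\pm2,\infty\}$ and $XY\ne0$ at $\Fr(F)$ lies on exactly $2m$ lines of type I.
\end{corollary}

\begin{proof}
Points of $\Gamma$ and small objects appear in Table \ref{table}. Let $F$ be regular and $P=\Fr(F)$. If $\omega(F)=\infty$, then $P$ lies in $\{ZZ'=0\}$, and every line in that pair of planes is $\Fr(\ell)$ for some $\ell$ of type II. If $\omega(F)=\omega(\l)$, then $P\in Q(\l^m)$, so $P\in\ell(\l^m,s^m)$ for some $s$. In both cases row 8 applies.

Under the extra hypotheses there are two choices of $\l$. For each, $s^m$ is uniquely determined and lies in $\CC^\times$.
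\end{proof}

\subsection{Homomorphisms between line modules}
For $\ell\ne L$, any $\ell'$, and $d\in\ZZ$, let $r(\ell,\ell',d)$ be the least of the following integers, or $\infty$ if there are none.
\begin{itemize}
\item[I.] For $\ell=\ell(\l,s)$: the $i\ge0$ with $\ell'=\ell(\l,q^{d-2i}s)$. If $\l=\pm q^n$ with $1\le n+1<m$, also the $i\ge n+1$ with $\ell'=\ell(q^{-2}\l^{-1},q^{d-2i}s)$.
\item[II.] For $\ell=[a,b]$: the sums $i+j$ with $i,j\ge0$ and $\ell'=[q^{d-2i}a,q^{d-2j}b]$.
\item[III.] For $\ell=\nu(\mu,s)$: the integer $0$ if $\ell'=\nu(\mu,(-1)^ds)$, and the integer $1$ if $\mu=\pm1$ and $\ell'=\nu(-\mu,(-1)^{d-1}s)$.
\end{itemize}

\begin{theorem}\label{thm.hom}
Every non-zero subobject of a line module in $\QGr(S)$ is a shifted line module. If $\ell\ne L$ and $r=r(\ell,\ell',d)$, then
\[\dim\Hom(M_{\ell'}(-d),M_\ell)=\begin{cases}1+\lfloor(d-r)/m\rfloor&\text{if }d\ge r,\\0&\text{if }d<r,\end{cases}\]
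where the floor is $0$ when $m=\infty$. For $\ell=L$ the dimension is $d+1$ if $\ell'=L$ and $d\ge0$, and is zero otherwise.
\end{theorem}

\begin{proof}
The statements about $M_L=\CC[x,y]$ are clear from Proposition \ref{prop.basic}, so let $\ell\ne L$. If $N\subsetneq M_\ell$ is a non-zero subobject, then $M_\ell/N$ has finite length. So $N$ lies in one of the kernels in Theorem \ref{thm.inc}. By induction on the length, $N$ is a shifted line module, and its inclusion is a composite of maps from Table \ref{table}. Thus $\Hom(M_{\ell'}(-d),M_\ell)\ne0$ exactly when $\ell'$ is reached from $\ell$ by steps in the table of total degree $d$.

We check that this is the condition $r\le d$. In type I, start from $i=d=0$. Rows 1 and 8 keep $i$ fixed, and row 2 raises $i$ by one. Row 3 raises $i$ by the degree of the step and interchanges $\l$ and $q^{-2}\l^{-1}$. So every reachable $\ell'$ has $r\le d$. Conversely, given $i\le d$, use row 1 exactly $d-i$ times. Then use either row 2 exactly $i$ times, or row 3 once and row 2 exactly $i-n-1$ times.

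In type II, row 4 raises $i$ or $j$ by one, and rows 5 and 8 keep both fixed. In type III, row 6 changes the sign of $s$, row 7 changes the sign of $\mu$, and row 8 changes neither. The condition is again $r\le d$.

It remains to find the dimension when there is a non-zero map $\varphi$. Suppose $m=\infty$. Each line other than $L$ then has at most three maximal subobjects. So $M_\ell$ has only finitely many subobjects with quotient of multiplicity $d$. Two non-zero maps with the same image are proportional. Hence the projectivization of $\Hom(M_{\ell'}(-d),M_\ell)$ is finite, and the dimension is $1$.

Suppose $m<\infty$. Choose a regular $F$ on $\ell$ that is not a composition factor of the cokernel of $\varphi$. Row 8 gives an exact sequence
\[0\to\Hom(M_{\ell'}(-d),M_{\theta\ell}(-m))\to\Hom(M_{\ell'}(-d),M_\ell)\to\Hom(M_{\ell'},F(d)).\]
The last space has dimension at most one by Theorem \ref{thm.inc}, and $\varphi$ has non-zero image in it. Twisting the first space by $\theta$, we get
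\[\dim\Hom(M_{\ell'}(-d),M_\ell)=1+\dim\Hom(M_{\theta\ell'}(-(d-m)),M_\ell).\]
Since $q^m=\ve$, we have $r(\ell,\theta\ell',d-m)=r(\ell,\ell',d)$. The formula follows by induction on $d$.
\end{proof}

\section{Relation to $U_q(\fsl_2)$-modules}\label{sec.U}

We have $U=B[k^{-1}]$, with standard generators $e=q^{-1/2}\kappa xK^{-1}$, $f=-q^{-1/2}\kappa yK'^{-1}$, and $k$. The Casimir element is $\kappa^2\bar\Omega$, where $\bar\Omega=\Omega(KK')^{-1}$. The finite-dimensional simple $U$-modules are the simple $B$-modules of Proposition \ref{prop.B} on which $k\ne0$. When $m<\infty$ every simple $U$-module is finite-dimensional, because $U$ is finite over its center.

\subsection{Resolutions by heretical Verma modules}
Write $j^*M=M[(KK')^{-1}]_0$ and $W(\l,s)=j^*M_{\ell(\l,s)}$. Then $W(\l,0)$ is the Verma module of highest weight $\l$, and $W(\l,\infty)$ is the one of lowest weight $\l^{-1}$. The others are free of rank one over $\CC[k^{\pm1}]$.

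\begin{theorem}\label{thm.BGG}
For every $q$ with $q^2\ne1$, every finite-dimensional simple $U$-module is a quotient of some $W(\l,s)$. The simple finite-dimensional quotients of $W(\l,s)$ are the following.
\begin{enumerate}
\item $L(n,\pm)$, if $\l=\pm q^n$ with $1\le n+1<m$. There is an exact sequence
\[0\to W(\pm q^{-n-2},q^{-2n-2}s)\to W(\pm q^n,s)\to L(n,\pm)\to0.\]
\item If $m<\infty$, the $m$-dimensional simple modules $V$ on which $\bar\Omega=\omega(\l)$ and for which $(\delta^2\xi^m,\delta^2\eta^m,k^m,1)\in\ell(\l^m,s^m)$. There is an exact sequence
\[0\to W(\l,s)\to W(\l,s)\to V\to0.\]
\end{enumerate}
\end{theorem}

\begin{proof}
The exact functor $j^*$ kills all shifts of the points of $\Gamma$. Row 1 of Table \ref{table} therefore gives $j^*(M_{\ell(\l,s)}(-d))\cong W(\l,q^{-d}s)$. Now apply $j^*$ to rows 3 and 8, and use Lemma \ref{lem.chart}, Theorem \ref{thm.inc}, and the proof of Corollary \ref{cor.every}.
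\end{proof}

In (2), a module with $\xi^m\eta^m\ne0$ requires $s\ne0,\infty$. So the cyclic modules are reached only by those $W(\l,s)$ that are not Verma modules.

\subsection{Quadrics and annihilators}

\begin{proposition}\label{prop.domain}
$S/(\Omega(\l))$ is a domain for every $\l\in\CC^\times$.
\end{proposition}

\begin{proof}
Let $R[z^{\pm1}]$ be the skew Laurent ring with $zr=\tau^{-1}(r)z$; it is a domain. Since $\tau^{-1}(h_\l)-h_\l=(q^{-1}-q)(K^2-K'^2)$, the assignments $x\mapsto z$ and $y\mapsto h_\l z^{-1}$ extend the identity of $R$ to a homomorphism $S/(\Omega(\l))\to R[z^{\pm1}]$. By \eqref{eq.h}, the source is spanned as a left $R$-module by the $x^i$, $i\ge0$, and the $y^i$, $i\ge1$. Their images are independent over $R$, so the map is injective.
\end{proof}

\begin{proposition}\label{prop.ann}
Let $\ell$ and $\ell'$ be of type I or III.
\begin{enumerate}
\item If $m=\infty$, then $\Ann W(\l,s)=(\bar\Omega-\omega(\l))$ for all $s$.
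\item If $m<\infty$, then $\Ann j^*M_\ell$ is the intersection of the ideals $\Ann j^*F$ over the regular $F$ on $\ell$. Moreover, $\Ann j^*M_\ell=\Ann j^*M_{\ell'}$ if and only if $\Sigma(\ell)=\Sigma(\ell')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition \ref{prop.domain}, $U/(\bar\Omega-\omega(\l))$ is a domain. Its eigenspaces for conjugation by $k$ are the $\CC[k^{\pm1}]\xi^i$ and $\CC[k^{\pm1}]\eta^i$. A non-zero ideal contains an eigenvector. Multiplying by $\eta^i$ or $\xi^i$, we see that it meets $\CC[k^{\pm1}]$ non-trivially. But $\CC[k^{\pm1}]$ acts faithfully on $W(\l,s)$, which is either free over it or has infinitely many $k$-eigenvalues.

(2) By Proposition \ref{prop.basic}(1), every proper quotient of $j^*M_\ell$ is finite-dimensional. The regular $F$ on $\ell$ give infinitely many non-isomorphic simple quotients, so $j^*M_\ell$ embeds in their product. This proves the first assertion, and also the ``if'' part of the second.

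On $\{ZZ'\ne0\}$, the equations of $\Sigma(\ell)$ are polynomials in the central elements $\xi^m,\eta^m,k^m,\bar\Omega$. By the first assertion they lie in $\Ann j^*M_\ell$. If they also kill $j^*M_{\ell'}$, then the irreducible curves $\Sigma(\ell)$ and $\Sigma(\ell')$ share infinitely many points, so they coincide.
\end{proof}

\section{Relation to the non-degenerate Sklyanin algebras}\label{sec.Skl}

The algebra $S$ is a degeneration of the 4-dimensional Sklyanin algebras, in which the elliptic curve becomes $C\cup C'$ \cite[\S6]{CSW}. Suppose the translation point of a Sklyanin algebra has finite order and is not $4$-torsion, and let $m$ be the order of twice that point. Smith \cite{Sm} shows that there are four fat points of each multiplicity $2,\ldots,m-1$, that all other fat points have multiplicity $m$, and that every fat point lies on a line. Those of multiplicity $m$ on a given line are cokernels of maps in a two-dimensional space of degree-$m$ homomorphisms.

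For $S$ there are two small objects of each multiplicity rather than four. The two-dimensional space is the case $\ell'=\theta\ell$, $d=m$ of Theorem \ref{thm.hom}. The values $q=\pm i$ are the counterpart of the excluded points of order four. By Theorem \ref{thm.lines}, they are the only values with $q^2\ne1$ for which $S$ has line modules that do not come from secant lines of $C\cup C'$.

\end{document}
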